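\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\sd}{\mathbin{\triangle}}

\begin{document}

\title[Optimal quasi-tree expansions]{Optimal quasi-tree expansions of the Krushkal polynomial in all even dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Butler expanded the Krushkal polynomial of a ribbon graph as a sum over quasi-trees, with two Tutte polynomials in each summand. We prove an expansion with only one. It holds for every finite complex in a closed even-dimensional manifold and for every delta-matroid, which answers questions of Krushkal--Renardy and of Morse. It also gives an expansion of the Bollob\'as--Riordan polynomial with no Tutte factor at all. For the Krushkal polynomial the last factor cannot be removed. If there are $q$ quasi-trees in a cell decomposition, then $\lfloor q^2/4\rfloor+1$ products of binomials suffice to write the polynomial, and this many can be necessary on the torus. One product per quasi-tree suffices for all complexes in a manifold exactly when its intersection form is anisotropic.
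\end{abstract}

\maketitle

\section{Introduction}

In Tutte's expansion \cite{Tu}, every spanning tree of a graph contributes one product of edge weights. For ribbon graphs, A. Champanerkar, I. Kofman and N. Stoltzfus \cite{CKS} replaced spanning trees by quasi-trees and expanded the Bollob\'as--Riordan polynomial \cite{BR}. F. Vignes-Tourneret \cite{VT} and E. Dewey \cite{De} treated the nonorientable case, and C. Butler \cite{Bu} extended the expansion to the Krushkal polynomial \cite{Kru}. These formulas are less explicit than Tutte's, because the summands still contain Tutte polynomials of auxiliary graphs: one for the Bollob\'as--Riordan polynomial and two for the Krushkal polynomial (see \cite{Mof}). S. Huggett and I. Moffatt \cite{HM} gave quasi-tree expansions for graphs in pseudo-surfaces. M. Thompson \cite{Tho} gave one for the surface Tutte polynomial, which specializes to Butler's formula on the Krushkal polynomial. Summands that are plain products are known for the two-variable Bollob\'as--Riordan polynomial; see \cite{Mor,MMN} and the recent \cite{PT}.

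Two extensions have been proposed. V. Krushkal and D. Renardy \cite{KR} defined the polynomial for complexes in $2n$-manifolds. They suggested that it should have a simplicial quasi-tree expansion, and noted that it had no known matroid interpretation. A. Morse \cite{Mor} developed activities for delta-matroids and raised the problem of expanding their full Bollob\'as--Riordan polynomial.

We carry out both extensions and determine how far the Tutte factors can be removed. Section \ref{sec:poly} shows that the Krushkal--Renardy polynomial is an invariant of a delta-matroid perspective, in the sense of Moffatt and B. Smith \cite{MS}. Section \ref{sec:qt} recalls the usual activities and introduces a two-stage variant. Section \ref{sec:exp} extends Butler's formula to all perspectives and then proves the main result, Theorem \ref{main}, in which one of the two Tutte polynomials is replaced by an explicit product. As far as we know this is new even for ribbon graphs. Section \ref{sec:other} derives expansions of other polynomials, including a pure product expansion of the Bollob\'as--Riordan polynomial.

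One would like a pure product expansion of the Krushkal polynomial too. Section \ref{sec:opt} proves that there is none. It finds the exact worst-case number of products needed, and characterizes the manifolds in which one product per quasi-tree always suffices. For general delta-matroids it also excludes every expansion whose weights are computed from local information, whatever their algebraic form.

\section{The Krushkal Polynomial of a Complex}\label{sec:poly}

\subsection{Delta-matroids}
A \emph{delta-matroid} $D$ on a finite set $E$ is a nonempty family $\Q$ of subsets of $E$ satisfying the exchange axiom: if $Q,Q'\in\Q$ and $e\in Q\sd Q'$, then $Q\sd\{e,f\}\in\Q$ for some $f\in Q\sd Q'$, possibly $f=e$. We call the members of $\Q$ \emph{quasi-trees}. Write $F^c=E\setminus F$. The dual $D^*$ has quasi-trees $Q^c$. The quasi-trees of least size are the bases of a matroid $D_{\min}$; see \cite{Bo2,CMNR}. Put
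\[
d(F)=\min_{Q\in\Q}|F\sd Q|,
\]
and call a minimizer \emph{nearest} to $F$. An \emph{interval} is a family $[F_0,F_1]=\{F:F_0\subseteq F\subseteq F_1\}$.

\begin{lemma}\label{near}
If an interval $\C$ contains a quasi-tree and $F\in\C$, then $\C$ contains a quasi-tree nearest to $F$.
\end{lemma}

\begin{proof}
Fix a quasi-tree $Q'\in\C$. Among the quasi-trees nearest to $F$, choose $Q$ with $|Q\sd Q'|$ least. If $Q\notin\C$, then $Q$ differs from every member of $\C$ at some element $e$. The exchange axiom gives a quasi-tree $Q\sd\{e,f\}$ that is closer to $Q'$ and no farther from $F$, a contradiction.
\end{proof}

Taking $F=\emptyset$ and $\C=[\emptyset,Q]$ shows that every quasi-tree contains a base of $D_{\min}$. Dually, every quasi-tree lies in one of largest size.

We write $r_M$ and $\nu_M$ for the rank and nullity functions of a matroid $M$. Recall that $M$ is a \emph{quotient} of $M'$ if the closure of every set in $M'$ is contained in its closure in $M$. If they also have the same rank, then $M=M'$.

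\begin{lemma}\label{quot}
A matroid $M$ on $E$ is a quotient of $D_{\min}$ if and only if, for all $F$ and $e\notin F$,
\begin{equation}\label{eq:quot}
r_M(F\cup e)>r_M(F)\quad\Longrightarrow\quad d(F\cup e)=d(F)-1.
\end{equation}
\end{lemma}

\begin{proof}
Let $m(F)=\min_Q|Q\setminus F|$. Since every quasi-tree contains a base, $m(F)$ is the corank of $F$ in $D_{\min}$.

Suppose $M$ is a quotient and $r_M(F\cup e)>r_M(F)$. Then $m(F\cup e)<m(F)$, so every quasi-tree attaining $m(F\cup e)$ contains $e$. Let $Q'$ be one of them. By Lemma \ref{near}, some $Q\subseteq F\cup Q'$ is nearest to $F$. This $Q$ also attains $m(F\cup e)$, so $e\in Q$ and $d(F\cup e)=d(F)-1$.

Conversely, assume \eqref{eq:quot}, and let $e\notin F$ be spanned by $F$ in $D_{\min}$. Choose an independent $S\subseteq F$ spanning $e$. Then $d(S)=m(S)=m(S\cup e)\le d(S\cup e)$. By \eqref{eq:quot}, $S$ spans $e$ in $M$, and hence so does $F$.
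\end{proof}

\begin{defn}\label{persp}
A \emph{perspective} is a triple $\D=(D,M,N)$ in which $M$ is a quotient of $D_{\min}$ and $N$ is a quotient of $(D^*)_{\min}$. Set
\begin{align*}
x(F)&=r_M(E)-r_M(F), & s(F)&=|F|-2r_M(F)+d(\emptyset)-d(F),\\
k(F)&=r_N(E)-r_N(F^c), & s^\perp(F)&=|F^c|-2r_N(F^c)+d(E)-d(F).
\end{align*}
The \emph{Krushkal polynomial} of $\D$ is
\begin{equation}\label{eq:P}
P_{\D}(X,Y,A,B)=\sum_{F\subseteq E}X^{x(F)}Y^{k(F)}A^{s(F)/2}B^{s^\perp(F)/2}.
\end{equation}
When $M=D_{\min}$ and $N=(D^*)_{\min}$ we write $P_D$.
\end{defn}

These are the perspectives of \cite{MS}, with one matroid dualized. Up to normalization, $P_D$ is the Krushkal polynomial of a delta-matroid defined in \cite{CMNR}. The dual perspective $\D^*=(D^*,N,M)$ satisfies $P_{\D^*}(X,Y,A,B)=P_{\D}(Y,X,B,A)$.

\subsection{Complexes in manifolds}
Let $\Sigma$ be a closed $2n$-manifold, $n\ge1$, oriented over a field $\F$. Homology has coefficients in $\F$. Let $K$ be a finite CW complex embedded in $\Sigma$, and let $E$ be its set of $n$-cells. For $F\subseteq E$, let $K_F$ be the union of $F$ and the $(n-1)$-skeleton. Put $\Z(F)=H_n(K_F)\subseteq\F^E$. Let $V=V(F)$ be the image of $\Z(F)$ in $H_n(\Sigma)$, and let $V^\perp$ be its orthogonal space for the intersection form. Following \cite{KR}, define
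\begin{gather*}
x(F)=\dim H_{n-1}(K_F)-\dim H_{n-1}(K),\qquad k(F)=\dim\Z(F)-\dim V,\\
l(F)=\dim (V\cap V^\perp),\qquad s(F)=\dim V-l(F),\qquad s^\perp(F)=\dim V^\perp-l(F).
\end{gather*}
Let $P_{K,\Sigma}$ be the sum \eqref{eq:P} with these exponents. For $\F=\mathbb R$ it is the Krushkal--Renardy polynomial, with the exponents of $A$ and $B$ halved. For $n=1$ and $\F=\F_2$ it is the polynomial of \cite{Bu}.

Call $F$ a \emph{quasi-tree of $K$} if $x(F)=k(F)=l(F)=0$. This is the definition in \cite{KR} when $H_{n-1}(K)=0$. For a connected graph in a surface, $x+k+l$ is one less than the number of boundary components of a neighborhood of $K_F$, so we recover the usual notion.

\begin{thm}\label{top}
The quasi-trees of $K$ form a delta-matroid $D$, and $d=x+k+l$. There is a perspective $\D=(D,D_{\min},N)$ with the same functions $x,k,s$ as $K$, whose function $s^\perp$ is that of $K$ minus its value at $E$. In particular,
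\[
P_{K,\Sigma}=B^{s^\perp(E)/2}P_{\D}.
\]
If $K$ is a cell decomposition of $\Sigma$, then $P_{K,\Sigma}=P_D$.
\end{thm}

\begin{proof}
Let $M$ be the matroid of the columns of the boundary map on $\F^E$. Then $x(F)=r_M(E)-r_M(F)$. Let $\omega$ be the pullback of the intersection form to $\Z=\Z(E)$. It is $\varepsilon$-symmetric, where $\varepsilon=(-1)^n$. On $\Z(F)$ it has rank $s(F)$ and a radical of dimension $k(F)+l(F)$. Put $\delta=x+k+l$ and
\[
\Lambda=\{(z,\phi)\in\Z\oplus\F^E:\ \phi\cdot z'=\omega(z,z')\text{ for all }z'\in\Z\}.
\]
This space has dimension $|E|$. Let $\Lambda_F$ be the subspace on which $z|_{F^c}=0$ and $\phi|_F=0$, and project it to the $z$ coordinate. The kernel is the annihilator of $\Z+\F^F$, which has dimension $x(F)$. The image consists of those $z\in\Z(F)$ for which $\omega(z,\cdot)$ vanishes on $\Z\cap\F^F=\Z(F)$. Hence $\dim\Lambda_F=\delta(F)$.

Fix a base $U$ of $M$, so that $\delta(U)=0$. Use the coordinates
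\[
(u_e,v_e)=(\phi_e,-\varepsilon z_e)\quad(e\in U),\qquad (u_e,v_e)=(z_e,\phi_e)\quad(e\notin U).
\]
Since $\Lambda_U=0$, the space $\Lambda$ is the graph $v=\Omega u$ of an $E\times E$ matrix. The identity $\phi\cdot z'=\varepsilon\,\phi'\cdot z$ on $\Lambda$ becomes $v\cdot u'=\varepsilon\,u\cdot v'$, so $\Omega^{\mathsf T}=\varepsilon\Omega$. The subspace $\Lambda_F$ is given by $u=0$ off $F\sd U$ and $v=0$ on $F\sd U$. Thus $\delta(F)$ is the nullity of the principal submatrix $\Omega[F\sd U]$.

By Bouchet's theorem \cite{Bo1}, the index sets of the nonsingular principal submatrices of a symmetric or skew-symmetric matrix form a delta-matroid. Taking symmetric differences with $U$ preserves the exchange axiom, so $D$ is a delta-matroid. Adding or removing an index changes the nullity by at most one, so $d\ge\delta$. An $\varepsilon$-symmetric matrix of rank $\rho$ has a nonsingular principal submatrix of order $\rho$, so $d\le\delta$ (compare \cite{BH}). Every quasi-tree spans $M$ and every base of $M$ is a quasi-tree, so $M=D_{\min}$.

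Let $\Z_0$ be the kernel of $\Z\to H_n(\Sigma)$. Let $N$ be the matroid in which $r_N(S)$ is the dimension of the projection of $\Z_0$ to $\F^S$. Then $k(F)=r_N(E)-r_N(F^c)$. If adding a cell raises $k$, it leaves $x$ and $V$ unchanged, so it raises $d$ by one. By Lemma \ref{quot} applied to $D^*$, the matroid $N$ is a quotient of $(D^*)_{\min}$.

Next,
\[
s(F)=\dim\Z(F)-k(F)-l(F)=|F|-r_M(F)+x(F)-d(F),
\]
which agrees with Definition \ref{persp} because $d(\emptyset)=r_M(E)$. Also $s^\perp-s=\dim H_n(\Sigma)-2\dim V$, so $s^\perp(F)$ equals $2k(F)-|F|-d(F)$ up to a constant. The same is true of the function $s^\perp$ in Definition \ref{persp}, which vanishes at $E$.

Finally, if $K$ decomposes $\Sigma$, then $V(E)=H_n(\Sigma)$ and $l(E)=s^\perp(E)=0$. So $N$ has rank $k(E)=d(E)$, the rank of $(D^*)_{\min}$, and the two matroids are equal.
\end{proof}

\begin{exa}\label{torus}
For $a,b\ge1$, let $G_{a,b}$ be the cellulation of the torus formed by a meridian divided into edges $e_1,\dots,e_a$, together with parallel longitudinal loops $f_1,\dots,f_b$ at one vertex. Here $x(F)=k(F)=0$ exactly when $F$ omits at most one $e_i$ and contains at most one $f_j$. Such an $F$ is a quasi-tree when $\dim V$ is $0$ or $2$, which gives $a+b$ quasi-trees. The other $ab+1$ such sets have $\dim V=1$ and $s=s^\perp=0$. Hence the constant term of the Krushkal polynomial is $ab+1$.
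\end{exa}

\section{Quasi-trees and Activities}\label{sec:qt}

Fix a delta-matroid $D$ and a total order $\prec$ on $E$.

\subsection{Live elements}
An element $e$ is \emph{live} for $Q\in\Q$ if there is no $f\preceq e$ with $Q\sd\{e,f\}\in\Q$. For ribbon graphs this means ``live and orientable'' in the sense of \cite{VT,Bu}. For matroids it means active in the sense of Tutte. Let $L(Q)$ be the set of live elements, and put $\C(Q)=[Q\setminus L(Q),\,Q\cup L(Q)]$.

The next lemma is due to Crapo \cite{Cr} for matroids, to \cite{CKS,VT,De} for ribbon graphs, and to Morse \cite{Mor} in general. We include a short proof.

\begin{lemma}\label{part}
The intervals $\C(Q)$ partition $2^E$. In particular, $Q$ is the only quasi-tree in $\C(Q)$.
\end{lemma}

\begin{proof}
Identify $E$ with $\{1,\dots,|E|\}$. Given $F$, choose $Q$ minimizing $\sum_{e\in F\sd Q}2^e$. If some $e\in F\sd Q$ were not live, then $Q\sd\{e,f\}$ would lower the sum. So $F\in\C(Q)$. If $Q\ne Q'$, the exchange axiom shows that the highest element of $Q\sd Q'$ is live for neither, so $\C(Q)$ and $\C(Q')$ are disjoint.
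\end{proof}

\subsection{Two-stage activities}
We apply Lemma \ref{part} twice. First apply it to $D_{\min}$. A base $U$, with internally and externally active sets $IA(U)$ and $EA(U)$, receives the interval $[U\setminus IA(U),\,U\cup EA(U)]$. By Lemma \ref{near}, $U$ is a nearest base to each $F$ in this interval, so
\begin{equation}\label{eq:rank}
r_{D_{\min}}(F)=|F\cap U|.
\end{equation}
For $Q\in\Q$, let $U_Q$ be the base whose interval contains $Q$. Since $Q$ is spanning, \eqref{eq:rank} gives $U_Q\subseteq Q$. Every element of $Q\setminus U_Q$ is externally active, so $U_Q$ is the base found inside $Q$ by the greedy algorithm, starting from the highest element.

For fixed $U$, the sets $Q\setminus U$ with $U_Q=U$ form a delta-matroid on $EA(U)$, because exchanges between members of an interval stay in that interval. The second stage uses the live elements of this delta-matroid.

\begin{defn}
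Call $e\in EA(U_Q)$ \emph{free} for $Q$ if there is no $f\in EA(U_Q)$ with $f\preceq e$ and $Q\sd\{e,f\}\in\Q$. Let $\J(Q)$ and $\Oo(Q)$ be the sets of free elements inside and outside $Q$, respectively, and let $\I(Q)=IA(U_Q)$. Write $i(Q),j(Q),o(Q)$ for the sizes of $\I(Q),\J(Q),\Oo(Q)$, and put
\[
\C'(Q)=[\,Q\setminus(\I(Q)\cup\J(Q)),\ Q\cup\Oo(Q)\,].
\]
\end{defn}

\begin{lemma}\label{part2}
The intervals $\C'(Q)$ partition $2^E$, and $Q$ is the only quasi-tree in $\C'(Q)$. Every $F\in\C'(Q)$ satisfies \eqref{eq:rank} with $U=U_Q$.
\end{lemma}

\begin{proof}
The interval of a base $U$ is a copy of $2^{IA(U)}\times2^{EA(U)}$. Partition the second factor by Lemma \ref{part}. The resulting parts are the $\C'(Q)$ with $U_Q=U$.
\end{proof}

\section{The Expansions}\label{sec:exp}

As in \cite{Bu}, we normalize the Tutte polynomial of a matroid $M$ on $E$ by
\[
T_M(X,Y)=\sum_{S\subseteq E}X^{r_M(E)-r_M(S)}Y^{\nu_M(S)}.
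\]
Tutte's expansion writes $T_M$ as a sum of products $(1+X)^a(1+Y)^b$, one for each base.

The following lemma extends Butler's computation from ribbon graphs to perspectives, and to any interval containing just one quasi-tree.

\begin{lemma}\label{cell}
Let $(D,M,N)$ be a perspective. Let $Q\in\Q$, $I\subseteq Q$ and $O\subseteq Q^c$, and suppose that $Q$ is the only quasi-tree in $\C=[Q\setminus I,\,Q\cup O]$. Put
\[
M_{\C}=\bigl(M/(Q\setminus I)\bigr)|I,\qquad N_{\C}=\bigl(N/(Q^c\setminus O)\bigr)|O.
\]
For $F=(Q\setminus I)\cup S_1\cup S_2$ with $S_1\subseteq I$ and $S_2\subseteq O$, we have
\begin{align*}
x(F)&=r_{M_\C}(I)-r_{M_\C}(S_1), & s(F)&=s(Q\setminus I)+2\nu_{M_\C}(S_1),\\
k(F)&=r_{N_\C}(O)-r_{N_\C}(O\setminus S_2), & s^\perp(F)&=s^\perp(Q\cup O)+2\nu_{N_\C}(O\setminus S_2).
\end{align*}
Consequently the sets in $\C$ contribute to \eqref{eq:P} the total
\begin{equation}\label{eq:cell}
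A^{s(Q\setminus I)/2}\,B^{s^\perp(Q\cup O)/2}\,T_{M_\C}(X,A)\,T_{N_\C}(Y,B).
\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{near}, $d(F)=|I|-|S_1|+|S_2|$. So adding an element of $O$ raises $d$, and by Lemma \ref{quot} it does not change $r_M$. Hence
\[
r_M(F)=r_M(Q\setminus I)+r_{M_\C}(S_1).
\]
Since $Q$ spans $D_{\min}$, it spans $M$, and the formula for $x$ follows. Moreover
\[
s(F)-s(Q\setminus I)=|S_1|+|S_2|-2r_{M_\C}(S_1)-(|S_2|-|S_1|)=2\nu_{M_\C}(S_1).
\]
The other two formulas are these two applied to $F^c$ in $\D^*$. Summing over $S_1$ and $S_2$ independently gives \eqref{eq:cell}.
\end{proof}

Lemmas \ref{part} and \ref{cell} give the following at once.

\begin{thm}\label{two}
For every perspective $\D$ and every order on $E$,
\[
P_{\D}=\sum_{Q\in\Q}A^{s(Q\setminus L(Q))/2}\,B^{s^\perp(Q\cup L(Q))/2}\,T_{M_{\C(Q)}}(X,A)\,T_{N_{\C(Q)}}(Y,B).
\]
\end{thm}

For a ribbon graph, the two matroids are the cycle matroids of Butler's graphs $G_Q$ and $G^*_{Q^*}$, and this is the main theorem of \cite{Bu}. For arbitrary perspectives both factors are needed. Indeed, let $D$ have a single quasi-tree $Q$. Then $M|Q$ and $N|Q^c$ may be any matroids, and $P_\D=T_{M|Q}(X,A)\,T_{N|Q^c}(Y,B)$.

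Delta-matroids and embedded complexes, however, have $M=D_{\min}$. This leads to our main result.

\begin{thm}\label{main}
Let $P$ be the Krushkal polynomial of a perspective $(D,D_{\min},N)$, or of a finite complex in a closed $\F$-oriented $2n$-manifold. For every order on $E$,
\[
P=\sum_{Q\in\Q}(1+X)^{i(Q)}\,(1+A)^{j(Q)}\,A^{s(Q)/2-j(Q)}\,B^{s^\perp(Q\cup\Oo(Q))/2}\;T_{N_Q}(Y,B),
\]
where $N_Q=\bigl(N/(Q^c\setminus\Oo(Q))\bigr)|\Oo(Q)$.
\end{thm}

\begin{proof}
By Theorem \ref{top} it is enough to treat perspectives; for a complex, the constant $s^\perp(E)$ is absorbed in the exponent of $B$. Partition $2^E$ by Lemma \ref{part2}. Apply Lemma \ref{cell} to $\C=\C'(Q)$, with $I=\I(Q)\cup\J(Q)$ and $O=\Oo(Q)$.

We have $\I(Q)\subseteq U_Q$ and $\J(Q)\cap U_Q=\emptyset$. So \eqref{eq:rank} gives $r_{M_\C}(S_1)=|S_1\cap\I(Q)|$. Thus $M_\C$ consists of the coloops $\I(Q)$ and the loops $\J(Q)$, and
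\[
T_{M_\C}(X,A)=(1+X)^{i(Q)}(1+A)^{j(Q)}.
\]
Taking $F=Q$ in Lemma \ref{cell} gives $s(Q\setminus I)=s(Q)-2j(Q)$. Substitute these into \eqref{eq:cell}.
\end{proof}

When $N=(D^*)_{\min}$, we may apply the theorem to $\D^*$ and remove the other factor instead.

\begin{exa}
Order the edges of $G_{2,2}$ by $e_1\prec f_1\prec f_2\prec e_2$. Theorem \ref{main} gives the following summands.
\[
\begin{array}{c|c|c|c|c|c}
Q&U_Q&\I&\J&\Oo&\text{summand}\\\hline
e_1&e_1&e_1&\emptyset&f_1f_2&(1+X)(2+Y+B)\\
e_2&e_2&\emptyset&\emptyset&e_1&1+B\\
e_1e_2f_1&e_2&\emptyset&e_1&\emptyset&1+A\\
e_1e_2f_2&e_2&\emptyset&e_1&f_1&(1+A)(1+Y)
\end{array}
\]
Their sum is $(2+X)(2+Y)+1+(2+Y)A+(2+X)B$, in agreement with \eqref{eq:P}.
\end{exa}

\section{Expansions of Other Polynomials}\label{sec:other}

\subsection{The Bollob\'as--Riordan polynomial}
Take $M=D_{\min}$ and write $\nu=\nu_M$. The Bollob\'as--Riordan polynomial of $D$ \cite{BR,CMNR} is
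\[
BR_D(X,Y,Z)=\sum_{F\subseteq E}X^{x(F)}Y^{\nu(F)}Z^{s(F)}.
\]

\begin{thm}\label{br}
For every delta-matroid and every order on $E$,
\[
BR_D=\sum_{Q\in\Q}Y^{\nu(Q)-j(Q)}Z^{\nu(Q)-2j(Q)}(1+X)^{i(Q)}(1+Y)^{o(Q)}(1+YZ^2)^{j(Q)}.
\]
\end{thm}

\begin{proof}
Let $F\in\C'(Q)$. By \eqref{eq:rank}, $x(F)=|\I(Q)\setminus F|$ and $\nu(F)=|F\setminus U_Q|$. By the proof of Theorem \ref{main}, $s(F)=s(Q)-2|\J(Q)\setminus F|$. Finally, $s(Q)=\nu(Q)$ because $x(Q)=d(Q)=0$. Now sum over $F$.
\end{proof}

For orientable ribbon graphs, Theorem \ref{br} can also be obtained by inserting the one-vertex case of \cite{CKS} into the spanning tree expansion of \cite{BR}. Our two stages follow that pattern.

The polynomial is sometimes given a fourth variable $W$, with $W^2=W$, which marks the nonorientable $F$. For ribbon graphs it is easily included. If $F\in\C'(Q)$, then $F\cap U_Q$ is a maximal forest of $F$. So $F$ is nonorientable exactly when some edge of $F\setminus U_Q$ has a one-sided fundamental cycle. In Theorem \ref{br}, each element of $(Q\setminus U_Q)\cup\Oo(Q)$ accounts for one occurrence of $Y$. It suffices to replace that occurrence by $YW$ when the cycle is one-sided.

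For a delta-matroid, $W$ marks those $F$ whose restriction $D|F$ has quasi-trees of both parities. Here no expansion with polynomial-time computable summands exists, unless $\mathrm{FP}=\#\mathrm P$. To see this, take a simple graph $H$ and let $E=V(H)\cup\{*\}$. Let $\Q$ consist of all sets of size $0$, $2$ or $4$, and the triples $\{u,v,*\}$ with $uv\in E(H)$. The exchange axiom holds: a triple may be changed at any single element, and from an even set one can change a second element without exceeding size $4$, unless the target differs in just one element. There are $O(|E|^4)$ quasi-trees. The number of unmarked $F$ is $2^{|V(H)|}$ plus the number of independent sets of $H$, which is $\#\mathrm P$-hard to compute \cite{Va}. Together with Theorem \ref{br}, this answers Morse's question for both versions of the polynomial.

\subsection{The signature refinement}
Let $n$ be even and $\F=\mathbb R$. Krushkal and Renardy refine $P_{K,\Sigma}$ by recording the positive and negative indices of the intersection form on $V$ and on $V^\perp$. Let $\sigma(F)$ be the signature on $V(F)$. The signature on $V(F)^\perp$ is then $\sigma(\Sigma)-\sigma(F)$.

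Adding a cell raises each index of $\omega$ on $\Z(F)$ by $0$ or $1$. Within $\C'(Q)$ it raises their sum $s(F)$ by $0$ or $2$, by Lemma \ref{cell}. So $\sigma$ is constant on $\C'(Q)$. Give the four indices the variables $A_\pm$ and $B_\pm$. The refined polynomial is then the sum in Theorem \ref{main}, with $A=A_+A_-$ and $B=B_+B_-$, and with the summand of $Q$ multiplied by
\[
(A_+/A_-)^{\sigma(Q)/2}\,(B_+/B_-)^{(\sigma(\Sigma)-\sigma(Q))/2}.
\]

\subsection{The surface Tutte polynomial}
This invariant of a ribbon graph records the nullities of $F$ and of the dual subgraph $F^*$, and the genus of each of their components. In Lemma \ref{cell}, adding an edge of $O$ preserves $x(F)$ and $s(F)$. It therefore preserves the components of $F$ and the genus of each, and it raises the nullity by one. The dual statement holds for $I$.

So the contribution of the interval is a sum over subsets of $I$ times a sum over subsets of $O$. For the intervals $\C(Q)$ this factors the summands of Thompson's expansion \cite{Tho} of a ribbon graph. For the intervals $\C'(Q)$, the first sum runs over the spanning subgraphs of a tree with loops attached.

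\section{Optimality}\label{sec:opt}

\subsection{The number of products}
A \emph{binomial product} is a monomial times a product of factors, each the sum of two distinct monomials. Monomials have coefficient $1$ and may have negative or fractional exponents. The summands of Tutte's expansion and of Theorem \ref{br} are binomial products. Let $\tau(P)$ be the least number of binomial products with sum $P$.

Order the monomials by any total order compatible with multiplication. The least monomial of a binomial product has coefficient $1$, and no cancellation occurs in a sum of such products. Hence
\begin{equation}\label{eq:low}
\tau(P)\ \ge\ \text{the coefficient of the least monomial of }P.
\end{equation}

\begin{thm}\label{count}
If $D$ is a delta-matroid with $q$ quasi-trees, then
\[
\tau(P_D)\le\lfloor q^2/4\rfloor+1.
\]
In particular this holds for cell decompositions of manifolds. For every $q\ge2$, equality holds for a cellulation of the torus.
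\end{thm}

\begin{proof}
Here $N=(D^*)_{\min}$, and the bases of $N^*$ are the largest quasi-trees. Let $t$ be their number. By Tutte's expansion, the summand of $Q$ in Theorem \ref{main} is a sum of as many binomial products as $N_Q$ has bases. This number is at most $t$, since $N_Q$ is a minor of $N$. If $Q$ is a largest quasi-tree, then $Q^c$ is a base of $N$, so $N_Q$ has only one base. If $t=q$, we get $\tau(P_D)\le q\le\lfloor q^2/4\rfloor+1$.

Suppose $t<q$. Choose a smallest quasi-tree $U$ and a largest quasi-tree $R\supseteq U$. Order $E$ so that $R\setminus U$ comes first, then $R^c$, then $U$. Then $EA(U)=U^c$. We claim that $N_U$ has only one base.

Its dual is $(N^*/U)|\Oo(U)$, in which $\Oo(U)\cap R$ is independent. Suppose that some $e\in\Oo(U)\setminus R$ is not a loop of this matroid. Then $U\cup e$ extends to a base $R'\subseteq R\cup e$ of $N^*$. The exchange axiom for $U$ and $R'$ gives $f\in R'\setminus U$ with $U\cup\{e,f\}\in\Q$. As $f\preceq e$, the element $e$ is not free for $U$, a contradiction. This proves the claim, and so
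\[
\tau(P_D)\le t+1+(q-t-1)t=t(q-t)+1\le\lfloor q^2/4\rfloor+1.
\]

For equality take $G_{a,b}$ with $a=\lfloor q/2\rfloor$ and $b=\lceil q/2\rceil$. By Example \ref{torus} it has $q$ quasi-trees and constant term $\lfloor q^2/4\rfloor+1$. Apply \eqref{eq:low} with the lexicographic order.
\end{proof}

Thus $G_{2,2}$, with four quasi-trees, already needs five products. No definition of activities can remove the remaining Tutte factor of Theorem \ref{main} in favor of binomial weights.

\subsection{Manifolds with product expansions}
The intersection form is \emph{anisotropic} if $v\cdot v\ne0$ for all $v\ne0$. Among closed connected surfaces, with $\F=\F_2$, this holds only for the sphere and the projective plane. For $\F=\mathbb R$ it means that $H_n(\Sigma)=0$ or that the form is symmetric and definite.

\begin{thm}\label{dich}
Let $\Sigma$ be a closed connected smooth $2n$-manifold. Assume either that $n=1$ and $\F=\F_2$, or that $n\ge2$, $\Sigma$ is oriented and $\F=\mathbb R$. If the intersection form is anisotropic, then for every finite complex $K\subseteq\Sigma$,
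\[
P_{K,\Sigma}=\sum_{Q\in\Q}(1+X)^{i(Q)}(1+Y)^{o(Q)}A^{s(Q)/2}B^{s^\perp(Q)/2}.
\]
Otherwise $\Sigma$ has a cell decomposition $K$ for which $\tau(P_{K,\Sigma})$ exceeds the number of quasi-trees.
\end{thm}

The formula in the first case is a form of Las Vergnas's activities expansion for matroid perspectives \cite{LV}.

\begin{proof}
If the form is anisotropic, then $l=0$ and $d=x+k$. On $\C'(Q)$ we have $d(F)=|Q\setminus F|+|F\setminus Q|$. By Lemma \ref{cell}, $x$ depends only on $Q\setminus F$ and $k$ only on $F\setminus Q$, and both vanish at $Q$. So $x(F)=|Q\setminus F|$ and $k(F)=|F\setminus Q|$. Hence every element of either matroid in Lemma \ref{cell} is a coloop. It follows that $j(Q)=0$ and that $s$ and $s^\perp$ are constant on $\C'(Q)$, which gives the formula.

Now suppose the form is not anisotropic. There is a closed connected $n$-dimensional submanifold $S$, oriented over $\F$, whose class is nonzero and has square zero. For $n=1$, take a two-sided nonseparating curve. For $n\ge2$, there is an integral class of infinite order and square zero. This is clear for odd $n$, and for even $n$ it holds because indefinite unimodular forms represent zero \cite[Ch.~V]{Se}. By Thom's theorem \cite[Ch.~II]{Th}, a nonzero multiple of this class is represented by an oriented submanifold, which we make connected by tubing.

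Choose a triangulation $K$ of $\Sigma$ with $S$ as a subcomplex. The set of $n$-simplices of $S$ has $l=1$. Call $F$ \emph{reduced} if $x(F)=k(F)=0$. Any set can be made reduced without changing $V$: delete cells of null-homologous cycles one at a time, and then add cells that raise the rank. So some reduced set has $l>0$.

Order the monomials by the exponent of $X$, then that of $Y$, then the total degree in $A$ and $B$, and then the exponent of $A$. Since $s+s^\perp=\dim H_n(\Sigma)-2l$, the least monomial of $P_{K,\Sigma}$ comes from a reduced set $F_0$ with $l(F_0)>0$. In particular, $F_0$ is not a quasi-tree.

For $m\equiv1\pmod n$, refine $K$ to a cell decomposition $K_m$ as follows.
\begin{itemize}
\item Divide each $n$-simplex $e\notin F_0$ into $m$ \emph{pieces}, by repeatedly starring $n$-simplices at interior points.
\item For each $e\in F_0$, choose an $(n+1)$-simplex containing $e$. Cone $\partial e$ to $m-1$ distinct interior points of the segment joining the barycenters of these two simplices. Together with $e$, this gives $m$ \emph{copies} of $e$.
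\end{itemize}
The new cones have disjoint interiors and cut the $(n+1)$-simplices into balls.

For a set $F'$ of $n$-cells of $K_m$, let $F\subseteq E$ consist of the simplices having all their pieces, or at least one copy, in $F'$. A cycle has equal coefficients on the coherently oriented pieces of a simplex, and the difference of two copies is null-homologous. Hence $V(F')=V(F)$. For the same reasons, $x(F')-x(F)$ counts the missing pieces beyond the first in each simplex, and $k(F')-k(F)$ counts the copies present beyond the first.

It follows that reduced sets $F'$ lie over reduced sets $F$, and have the same monomial. Over a reduced $F$ lie exactly $m^{|E|-|F\sd F_0|}$ reduced sets. So the least monomial of $P_{K_m,\Sigma}$ has coefficient at least $m^{|E|}$. On the other hand, if $K$ has $q$ quasi-trees, then $K_m$ has at most $q\,m^{|E|-1}$. Take $m>q$ and apply \eqref{eq:low}.
\end{proof}

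\subsection{Arbitrary local weights}
One might still hope for an expansion whose summands involve signs, quotients or determinants. For delta-matroids this also fails.

A \emph{local rule of cost $h$} on $E$ is a deterministic procedure that receives a quasi-tree $Q$ of an unknown delta-matroid $D$. It asks at most $h$ adaptive questions of the form ``is $S$ a quasi-tree?'' and returns a function $w(D,Q)$ of $X,Y,A,B$. Its computing time is unrestricted. Theorem \ref{br} is such a rule for $BR_D$, of cost polynomial in $|E|$: one shrinks $Q$ to a base by exchanges, finds $U_Q$ greedily, and tests pairs of elements.

\begin{thm}\label{oracle}
Let $|E|=8p$ with $p\ge2$. If a local rule of cost $h$ satisfies $P_D=\sum_{Q\in\Q}w(D,Q)$ for all delta-matroids $D$ on $E$, then $2(h+1)^2\ge(4/3)^p$.
\end{thm}

\begin{proof}
Split $E$ into halves $E_1$ and $E_2$. Let $D_0$ have the quasi-trees $E_1\sd S$ for all $p$-subsets $S\subseteq E$. Choose $p$-subsets $S_1\subseteq E_1$ and $S_2\subseteq E_2$. Obtain $D_1$, $D_2$ and $D_{12}$ from $D_0$ by discarding $S_1$, $S_2$, or both. The remaining $p$-subsets are the bases of a sparse paving matroid, so all four families are delta-matroids.

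In each of them, $x(F)=0$ exactly when $E_1\setminus F$ lies in a remaining $p$-subset of $E_1$. Likewise $k(F)=0$ exactly when $F\cap E_2$ lies in a remaining $p$-subset of $E_2$. Put $c=\sum_{a\le p}\binom{4p}{a}$. The four values of $P(0,0,1,1)$ are $c^2$, $c(c-1)$, $c(c-1)$ and $(c-1)^2$. Therefore
\[
P_{D_0}-P_{D_1}-P_{D_2}+P_{D_{12}}\ne0.
\]
Set $w(D,Q)=0$ when $Q$ is not a quasi-tree of $D$, at the cost of one more question. Then for every pair $(S_1,S_2)$, some quasi-tree $Q$ of $D_0$ satisfies
\begin{equation}\label{eq:mixed}
w(D_0,Q)-w(D_1,Q)-w(D_2,Q)+w(D_{12},Q)\ne0.
\end{equation}

Fix $Q$. If \eqref{eq:mixed} holds, the run on $D_0$ must ask about $E_1\sd S_a$ for some $a\in\{1,2\}$, since otherwise all four runs agree. The other discarded set must be asked about in the run on $D_0$ or in the run on $D_a$, since otherwise the four terms cancel in pairs. So $Q$ satisfies \eqref{eq:mixed} for at most $2(h+1)^2$ pairs, and
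\[
2(h+1)^2\binom{8p}{p}\ge\binom{4p}{p}^2.
\]
Finally, $\binom{4p}{p}\ge4^p$ and $\binom{8p}{p}\le3^p\binom{4p}{p}$.
\end{proof}

The delta-matroids in this proof do not come from ribbon graphs. For ribbon graphs we have excluded binomial products, but not every efficiently computable weight.

\end{document}
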